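\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\den}{\operatorname{den}}
\newcommand{\pf}{\noindent{\sl Proof} }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf An exponential bound for cyclotomic $\lambda$-invariants}
\bigskip

Let $p$ be an odd prime and let $\theta\neq1$ be an even Dirichlet character of conductor $d$ or $pd$, where $p\nmid d$. The Kubota--Leopoldt function $L_p(s,\theta)$ is given by a power series $f(T,\theta)$ with integral coefficients (\cite{WAS}, Theorem 7.10). Its image $\overline{f(T,\theta)}$ over the residue field is non-zero, by a theorem of B. Ferrero and L. Washington (\cite{FW}) which W. Sinnott reproved using rational functions (\cite{SI1}). We are concerned with the order of vanishing $\lambda(\theta)$ of $\overline{f(T,\theta)}$ at $T=0$.

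For $d=1$, S. Rosenberg obtained (\cite{ROS}):
$$\lambda(\theta)\leq(4p(p-1))^{\phi(p-1)},$$
$\phi$ being Euler's function. B. Angl\`es sharpened this and treated every $d$ (\cite{ANG}, Theorem 4.5):
$$\lambda(\theta)<\Big(\frac{p-1}{2}\,\phi(d)\Big)^{\phi(p-1)}.$$
Recently L. Jin and J. Lee showed that for $d=1$ (\cite{JL}, Theorem A):
\begin{equation}\label{JL}
\lambda(\theta)<\Big(\frac{(p-1)^2}{4\phi(p-1)}\Big)^{\phi(p-1)/2}.
\end{equation}
The logarithm of each of these bounds is $\gg p\log p/\log\log p$, so they all grow faster than any exponential in $p$. We prove exponential bounds (Theorem \ref{main}). For $d=1$:
$$\lambda(\theta)<5^p,$$
and for every $d$, with an absolute and effective constant $C$:
$$\lambda(\theta)<C^p\,d.$$
In particular the $\lambda$-invariant of $\Q(\zeta_p)$ is less than $p\,5^p$. Corollary \ref{fields} covers all abelian fields.

We start, as Rosenberg and Angl\`es do, by clearing denominators in a congruence between Sinnott's rational functions. The earlier proofs then use a norm estimate to keep all the resulting exponents distinct modulo a power of $p$. We instead choose among many common denominators, and show only that some monomials survive. This produces $2^{(p-1)/2}$ terms, and we do not obtain a subexponential bound. The true order of $\lambda(\theta)$ for $d=1$ is expected to be far smaller (see the introduction of \cite{ANG}).

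\section{Notations}

We put $m=(p-1)/2$ and fix a set $\Sigma\ni1$ of representatives of $\mu_{p-1}/\{\pm1\}$ in $\Z_p^*$. Its elements are called \emph{directions}. The letter $N$ denotes a power of $p$ with $N\geq p$, and $\F$ is an algebraic closure of $\F_p$. With $x=1+T$, the ring $\F[[T]]/(T^N)$ is the group algebra of $\Z/N\Z$, with basis the monomials $x^a$.

We write $\den(a)$ for the denominator of $a\in\Q$ and $\|a\|$ for its distance to $\Z$. The height of a positive fraction $u/v$ in lowest terms is $\max(u,v)$. If $D$ has at most $s$ prime factors, then $D/\phi(D)\leq s+1$.

Until Section 5, $d\geq1$ is prime to $p$ and $\chi:(\Z/d\Z)^*\to\F^*$ is a primitive character, extended by zero to $\Z/d\Z$. For $d=1$ it is the constant $1$. Its component at a prime $\ell$ is $\chi_\ell$. For $Q:\Z/d\Z\to\F$, we write $|Q|$ for the size of the support, $|Q|_I$ for the size of its part in a set $I$, and
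$$(Q*\chi)(t)=\sum_aQ(a)\chi(t-a).$$
The Gauss sums of $\chi$ and $\chi^{-1}$ have product $\pm d\neq0$. Hence $Q*\chi\neq0$ as soon as $\sum_aQ(a)\zeta^a\neq0$ for some $\zeta$ of order $d$.

For $b\geq1$, let $A_b(x)$ be the polynomial $\sum_{t=0}^{db}\chi(t)x^t$ with the terms $t=0$ and $t=db$ halved, and let
$$F_\chi(x)=\frac{A_1(x)}{1-x^d}=\frac{A_b(x)}{1-x^{db}}.$$
We say that $\chi$ has a \emph{relation of level $N$} if there are $c_\eta\in\F^*$ and $c\in\F$ with
$$\sum_{\eta\in\Sigma}c_\eta F_\chi(x^\eta)-c\ \in\ T^N\F[[T]].$$
Since $F_\chi(x^{-1})=-\chi(-1)F_\chi(x)$, we are free to change the signs of the directions.

\section{Preliminaries}

\begin{lem}\label{box}
Suppose that $\chi$ has a relation of level $N$. Let $b_\eta$, $\eta\in\Sigma$, be positive integers and put $s_\eta=db_\eta\eta$. Then, in the group algebra of $\Z/N\Z$:
\begin{equation}\label{id}
\sum_{\eta\in\Sigma}c_\eta A_{b_\eta}(x^\eta)\prod_{\eta'\neq\eta}(1-x^{s_{\eta'}})=c\prod_{\eta\in\Sigma}(1-x^{s_\eta}).
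\end{equation}
\end{lem}
\pf Multiply the relation by $\prod_\eta(1-x^{s_\eta})$. $\diamondsuit$

\medskip
We call $s_\eta$ the \emph{shift} of $\eta$. A \emph{vertex} is the sum of the shifts of a set of directions. The $\eta$-term of (\ref{id}) has at most $2^{m-1}(b_\eta\phi(d)+1)$ monomials. Their exponents are of the form $v+u\eta$, with $v$ a vertex and $0\leq u\leq db_\eta$.

The next two lemmas limit the number of directions congruent to fractions of small height. Let $\mathcal A_N$ be the group of positive rationals congruent modulo $N$ to an element of $\mu_{p-1}$.

\begin{lem}\label{rank}
Let $\rho$ be the rank of the group generated by the elements of $\mathcal A_N$ of height at most $h$.

\noindent 1) If $2h^6<N$, then $\rho\leq2m^{1/3}$.

\noindent 2) If $2h^{2\sqrt m}<N$, then $\rho\leq1$.
\end{lem}
\pf Among $m+1$ distinct elements of $\mathcal A_N$, two have a quotient congruent to $\pm1$, and this quotient has height at least $N/2$. In 1), the products of three out of $\rho$ independent elements, repetitions allowed, therefore number at most $m$. Thus $\rho^3/6\leq m$. In 2), two independent elements $g_1,g_2$ would give more than $m$ products $g_1^ig_2^j$ with $0\leq i,j\leq\sqrt m$. $\diamondsuit$

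\medskip
For $\alpha\in\mu_{p-1}$, let $h(\alpha)$ be the least value of $\max(|u|,|v|)$ over the integer pairs $(u,v)\neq(0,0)$ with $u\equiv\alpha v\pmod N$. Let $h_1\leq\dots\leq h_{m-1}$ be its values on the non-trivial classes of $\mu_{p-1}/\{\pm1\}$.

\begin{lem}\label{heights}
1) If $j=\lceil n/2\rceil$, then $N\leq2h_n^{2+m/j}$.

\noindent 2) Let $2B^2\leq N$ and $z\in\Z_p$. At most $1+B/h(\alpha)$ integers $b\in[1,B]$ are such that $b\alpha+z$ is congruent modulo $N$ to an integer of $[0,B]$.
\end{lem}
\pf 1) We may assume $2h_n^2<N$. Each of the first $n$ classes gives integers $1\leq u,v\leq h_n$ with $u\equiv\pm\alpha v$. The ratios $u/v$ are distinct: an equality would give $N\mid(\alpha\pm\alpha')vv'$, where $\alpha\pm\alpha'$ is a unit. For the same reason none is $1$. After inverting some of them, we have
$$1=y_0<y_1<\dots<y_j,\qquad y_i=u_i/v_i,\qquad u_i\equiv\alpha_iv_i,$$
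with $u_0=v_0=\alpha_0=1$. The $m+1$ numbers $y_j^ky_i$ with $k\geq0$, $0\leq i<j$ and $kj+i\leq m$ are distinct. Two of them, indexed by $(k,i)$ and $(k',i')$ with $k\geq k'$, have the same $\alpha_j^k\alpha_i$ up to sign. Then
$$u_j^{k-k'}u_iv_{i'}\equiv\pm v_j^{k-k'}v_iu_{i'}\pmod N.$$
The two products are distinct positive integers, at most $h_n^{2+m/j}$.

2) Suppose that there are $n\geq2$ such $b$, and consider the points $(b,w)$, where $w\in[0,B]$ is congruent to $b\alpha+z$. The determinant of two differences of such points is divisible by $N$ and less than $2B^2$ in absolute value. So the points lie on a line. Two of them then differ by at most $B/(n-1)$ in both coordinates, whence $h(\alpha)\leq B/(n-1)$. $\diamondsuit$

\medskip
We also need an averaged form of Kronecker's approximation theorem. It follows from the usual Fej\'er kernel argument.

\begin{lem}\label{kron}
Let $D$ have $s$ prime factors. Let $I\subset\Z/D\Z$ be a product of arithmetic progressions, one in each primary component, and let $\mu>0$ be its density. Let $B\geq2$ be even. For $\xi$ uniform in $(\Z/D\Z)^*$, the probability that $I$ contains none of $\xi,2\xi,\dots,B\xi$ is at most $4^{s+1}/(\mu B)$.
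\end{lem}
\pf Halving the progressions, we find $z$ and a set $J$ of density $\mu'\geq2^{-s}\mu$ with $z+J-J\subset I$. The function $g(y)=D^{-1}\#(J\cap(J+y))$ is supported on $J-J$. It has an expansion $\sum_\gamma g_\gamma e^{2\pi i\gamma y}$ over $\gamma\in D^{-1}\Z/\Z$, with $g_\gamma\geq0$, $g_0=\mu'^2$ and $\sum g_\gamma=\mu'$. In the event considered, $g(\xi(b+b')-z)=0$ for $1\leq b,b'\leq B/2$. Averaging over $b,b'$ gives
$$\mu'^2\leq\sum_{\gamma\neq0}g_\gamma\min\big(1,(B\|\xi\gamma\|)^{-2}\big).$$
If $\gamma$ has denominator $D'>1$, the expectation of the minimum is at most
$$\frac2{\phi(D')}\sum_{n\geq1}\min\Big(1,\frac{D'^2}{B^2n^2}\Big)\leq\frac{4D'}{B\phi(D')}\leq\frac{4(s+1)}B.$$
Markov's inequality bounds the probability by $4(s+1)/(\mu'B)\leq4^{s+1}/(\mu B)$. $\diamondsuit$

\section{Some properties of the translates of a primitive character}

We show that a non-zero combination of few translates of $\chi$ has large support. We use a classical consequence of Vandermonde's determinant (compare \cite{DS}): a non-trivial combination of $n$ distinct characters of a cyclic group cannot vanish at $n$ consecutive points. It is therefore non-zero on a proportion at least $1/n$ of the group.

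\begin{lem}\label{reduce}
Let $\ell$ be a prime with $e=v_\ell(d)\geq1$, and suppose that $Q*\chi\neq0$. There is a restriction $Q'$ of $Q$ to a class modulo $\ell^{e-1}$ such that $Q'*\chi\neq0$ and, for every class $I$ modulo $\ell$:
$$|Q|\,|Q*\chi|_I\geq|Q'|\,|Q'*\chi|_I.$$
\end{lem}
\pf We may assume $e\geq2$. Suppose that $Q$ is cut into pieces $Q_c$ with disjoint supports, $n$ of which satisfy $Q_c*\chi\neq0$. Suppose also that each class $I$ is partitioned into sets parametrized by cyclic groups, on each of which the non-zero restrictions of the $Q_c*\chi$ are multiples of distinct characters. Then $|Q*\chi|_I\geq|Q_c*\chi|_I/n$ for all $c$. One of the $n$ pieces has $|Q_c|\leq|Q|/n$, and we may replace $Q$ by it. We do this twice, keeping the coordinate modulo $d/\ell^e$ fixed on each part.

Let $\beta=\lfloor e/2\rfloor$. The map $\psi(u)=\chi_\ell(1+\ell^{e-\beta}u)$ is a faithful character of $\Z/\ell^\beta\Z$. If $a\equiv c\pmod{\ell^\beta}$ and $\ell\nmid t-c$, then
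$$\chi_\ell(t+\ell^{e-\beta}u-a)=\chi_\ell(t-a)\,\psi(u/(t-c)).$$
If $\ell\mid t-c$, the left side is zero. So we can pass to one class modulo $\ell^\beta$, which we translate to $0$.

Now only units $t=1/w$ matter, and $\chi_\ell(t-a)=\chi_\ell(t)\chi_\ell(1-aw)$. The common factor $\chi_\ell(t)$ does not affect supports. Since $\ell a^2\equiv0\pmod{\ell^e}$:
$$\chi_\ell(1-a(w+\ell u))=\chi_\ell(1-aw)\,\chi_\ell(1-a\ell u).$$
The last factor is a character in $u$, and two values of $a$ give the same character exactly when they agree modulo $\ell^{e-1}$. So we can pass to one class modulo $\ell^{e-1}$. $\diamondsuit$

\begin{lem}\label{local}
Let $d=\ell^e>1$ and let $V$ be supported on exactly $n$ points of one class modulo $\ell^{e-1}$, with $1\leq n<\ell$. The support of $V*\chi$ is a union of at least $(\ell-1)/n^2$ classes modulo $\ell$.
\end{lem}
\pf Translate so that $V(0)\neq0$, and put $R=V*\chi$. If $e\geq2$, then $R$ vanishes off the units, and on the units
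$$R(t)=\chi(t)\sum_{a\bmod\ell}V(\ell^{e-1}a)\,\chi(1-\ell^{e-1}a/t).$$
The sum is a combination of $n$ distinct additive characters of $1/t\bmod\ell$. It is non-zero for at least $\lfloor(\ell-1)/n\rfloor\geq(\ell-1)/(2n-1)\geq(\ell-1)/n^2$ unit classes.

For $e=1$ we use multipliers, in the spirit of the square root bound for quadratic residue codes. As $V$ is not constant, there is $z$ with $R(z)\neq0$. For $b\in\F_\ell^*$:
$$\sum_aV(a)R(z-ba)=\chi(b)\sum_aV(a)R((z-a)/b),$$
because both sides equal $\sum_{a,a'}V(a)V(a')\chi(z-ba-a')$. Thus $V(0)R(z)-\chi(b)V(z)R(0)$ is a combination of values of $R$ at points which depend injectively on $b$. If $V(z)=0$, it is non-zero for every $b$, and there are $2n-1$ such points. Otherwise it is non-zero for at least half of the $b$, and there are $2n-2$ points. Hence
$$|R|\geq(\ell-1)/\max(2n-1,4n-4)\geq(\ell-1)/n^2.\ \diamondsuit$$

\begin{prop}\label{unc}
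If $Q*\chi\neq0$, then $|Q|^2\,|Q*\chi|\geq\phi(d)$.
\end{prop}
\pf We use induction on the number of prime factors of $d$, the case $d=1$ being clear. Write $d=\ell^ed'$ and $\chi=\chi_\ell\chi'$, with $e\geq1$ and $\ell\nmid d'$. By Lemma \ref{reduce} and a translation, we may assume that $Q$ is supported on multiples of $\ell^{e-1}$. For $a$ modulo $\ell$, put $Q_a=Q(\ell^{e-1}a,\cdot)$ and $R_a=Q_a*\chi'$. Choose $a_0$ with $|Q_{a_0}|$ minimal. Since $\sum_a\chi_\ell(t-\ell^{e-1}a)=0$, we have for $y\in\Z/d'\Z$:
$$(Q*\chi)(\cdot,y)=V_y*\chi_\ell,\qquad V_y(\ell^{e-1}a)=R_a(y)-R_{a_0}(y).$$
Let $n$ be the number of $a$ with $R_a\neq R_{a_0}$, so that $1\leq n<\ell$. Among these $a$, choose $a_1$ with $|Q_{a_1}|$ minimal. Put $\sigma=|Q_{a_0}|+|Q_{a_1}|$ and $n'=\min(n,\ell/2)$. Then
$$|Q|\geq(\ell-n)|Q_{a_0}|+n|Q_{a_1}|\geq n'\sigma.$$
By induction applied to $Q_{a_1}-Q_{a_0}$, we have $V_y\neq0$ for at least $\phi(d')/\sigma^2$ values of $y$. For each of them, Lemma \ref{local} gives
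$$|V_y*\chi_\ell|\geq\phi(\ell^e)/\min(n^2,\ell-1)\geq\phi(\ell^e)/n'^2.$$
Hence $|Q*\chi|\geq\phi(d)/(n'\sigma)^2\geq\phi(d)/|Q|^2$. $\diamondsuit$

\section{The level of a relation}

For $d=1$, random shifts are enough.

\begin{prop}\label{one}
If $d=1$, $m>625$ and $N\geq2\cdot25^m$, there is no relation of level $N$.
\end{prop}
\pf Suppose that there is one. Let $B=m2^{m+2}$, so that $2B^2\leq N$. Put $b_1=B$, and choose $t$ and the other $b_\eta$ independently and uniformly in $\{1,\dots,B\}$. The monomial $x^t$ occurs in $A_B(x)$, so it must occur elsewhere in (\ref{id}). Hence there is a pair $(\eta,S)\neq(1,\emptyset)$, with $S\subset\Sigma\setminus\{\eta\}$, such that
\begin{equation}\label{hit}
\eta^{-1}\Big(t-\sum_{\eta'\in S}b_{\eta'}\eta'\Big)\in\{0,\dots,B\}\pmod N.
\end{equation}
This includes the case where $t$ is a vertex, for which any $\eta\neq1$ will do.

Attach to $(\eta,S)$ the non-empty set $\Omega$ of non-trivial classes of $\mu_{p-1}/\{\pm1\}$ which meet $\eta^{-1}(S\cup\{1\})$. For $\alpha\in\Omega$, one of the random variables in (\ref{hit}) has coefficient $\pm\alpha$. Fixing the others and using Lemma \ref{heights}, we see that (\ref{hit}) has probability at most $1/B+1/h(\alpha)$.

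A given $\Omega$ comes from at most $2\#\Omega+1$ pairs: one with $\eta=1$, and two for each $\eta$ with $\eta^{-1}\in\Omega$. Order the classes by increasing $h$, and group the sets $\Omega$ by their last element. We obtain
$$1\leq\sum_{n=1}^{m-1}(n+2)2^{n-1}\Big(\frac1B+\frac1{h_n}\Big)\leq\frac18+\sum_{1\leq j\leq m/2}(6j+5)4^{j-1}25^{-mj/(m+2j)},$$
by Lemma \ref{heights} again. The term $j=1$ is less than $0.45$. For $2\leq j\leq40$ we have $25^{m/(m+2j)}\geq17$, and these terms add up to less than $0.35$. For $j>40$ we have $25^{m/(m+2j)}\geq5$, and these terms add up to less than $0.04$. The total is less than $1$, a contradiction. $\diamondsuit$

\medskip
For general $d$ we construct the shifts. Put $Z=(16m^4)^{4m^{5/6}}$ and let $W$ be the least even integer with $W\geq100^mZ$. Note that $\log W=O(p)$.

\begin{thm}\label{level}
If $N\geq dW^{60}$, then $\chi$ has no relation of level $N$.
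\end{thm}
\pf Suppose that it has one. We choose the shifts so that certain terms of (\ref{id}), the main ones, have together more non-zero coefficients than the remaining terms have monomials. Put $L=dW^{47}$.

\medskip\noindent{\sl Step 1: the five kinds of directions.}
Call $\eta$ \emph{generic} if there are no integers $q,r$ with
$$qd\eta\equiv r\pmod N,\qquad1\leq q\leq W^5,\qquad|r|\leq dW^{52}.$$
Otherwise take $q$ minimal, and choose the sign of $\eta$ so that $r>0$.

If $p\mid q$, call $\eta$ \emph{twisted}. Then $p\mid r$ and $(q/p)d\eta\equiv r/p+jN/p$, with $p\nmid j$ by minimality. Multiplying by an inverse of $j$ modulo $p$, we get $b_\eta\leq W^5$ such that $s_\eta\equiv N/p+r_\eta$, with $r_\eta\in\Z$ and $|r_\eta|\leq dW^{52}$.

If $p\nmid q$, then $\eta$ is congruent to $a=r/(qd)\in\mathcal A_N$, and $\den(da)\leq W^5$. We identify $\eta$ with $a$, and its shift with the positive rational $db_\eta a$. There are three cases.
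\begin{itemize}
\item $a$ is \emph{main} if $1\leq a<W^4$ and $\den(a)\leq W^4$. Let $b_\eta$ be the least multiple of $\den(a)$ with $s_\eta\geq L$. Then $s_\eta$ is an integer of $[L,2L]$. The direction $1$ is main, and $s_1=L$.
\item $a$ is \emph{large} if $a\geq W^4$. Let $b_\eta$ be the least multiple of $q$ with $s_\eta\geq L$. Then $s_\eta$ is an integer of $[L,2dW^{52}]$, and $b_\eta\leq2W^{43}$.
\item $a$ is \emph{short} otherwise. Then $a<W^4$ and $\den(a)>1$. Moreover $a<1$ if $\den(a)\leq W^4$.
\end{itemize}

The main directions have height at most $W^8$. By Lemma \ref{rank}, they generate a group of rank at most $2m^{1/3}$. On this group, $\log=\sum_\ell(\log\ell)v_\ell$, the sum being over primes $\ell\leq W^8$ other than $p$. By Carath\'eodory's theorem for cones, $\log$ is already a non-negative combination of the $v_\ell$ for $\ell$ in a subset $\PP$ with $\#\PP\leq\min(m,2m^{1/3})$. Thus:
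\begin{equation}\label{P}
\text{every main }a\neq1\text{ has }v_\ell(a)>0\text{ for some }\ell\in\PP.
\end{equation}
Note that $(16m^4)^{\#\PP}\leq Z$. Put $Y=8m^3$ and
$$\PP_0=\{\ell\in\PP:\ \ell\leq Y,\ \ell^2\nmid d\},\qquad\PP_1=\{\ell\in\PP:\ \ell>Y,\ \ell\mid d\}.$$

\medskip\noindent{\sl Step 2: the short shifts.}
To each short $a$ we attach a prime factor $w$ of $\den(a)$, its \emph{witness}, by the first of the following rules that applies:

\noindent (i) $w$ is the least prime factor of $\den(a)$ in $\PP_1$;

\noindent (ii) $w$ is any prime factor of $\den(a)$ outside $\PP_0$;

\noindent (iii) $w$ is the prime whose power in $\den(a)$ is largest.

\noindent Put $e=v_w(d)$ and $\nu=v_w(da)$, so that $\nu<e$.

We look for one $\xi\in\widehat\Z^*$, and for integers $b_\eta\leq W^{42}$, such that the components $y_\ell\in\Q_\ell$ of each $y=\xi s_\eta$, $\eta$ short, satisfy the conditions below. For $\ell\neq w$, we require $y_\ell\in\Z_\ell$. If moreover $\ell\in\PP$, we require $y_\ell$ to be congruent modulo $\ell$ to an integer of $[0,\ell/Y)$. At $w$ we require:

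\noindent (a) if $w\in\PP$ and $e\geq2$: $y_w\in w\Z_w$, and $y_w$ is congruent modulo $w^e$ to $w^{e-1}$ or to an integer of $[1,w^{e-2}]$;

\noindent (b) if $w\in\PP_1$ and $e=1$: $y_w\in1+w\Z_w$;

\noindent (c) if $w\notin\PP$ and $\nu\geq0$: $v_w(y_w)=\nu$;

\noindent (d) in the other cases, where $\nu\leq0$: $y_w\in w^\nu+w\Z_w$.

\noindent These conditions make $y$ non-zero in $\Q/d\Z=\bigoplus_\ell\Q_\ell/d\Z_\ell$. They also prescribe its class $\bar y_\eta$ in $\Q/\Z$, which is $w^\nu$ in case (d) and $0$ otherwise.

For a given $a$, the conditions hold as soon as $\xi b_\eta$ lies in a suitable product of arithmetic progressions. Integrality accounts for a density $1/\den(da)$, and each $\ell\in\PP\setminus\{w\}$ for a further factor at least $1/Y$. The witness accounts for a further factor at least $1/2$ in case (c), and at least $w^{-3}\geq W^{-24}$ in the other cases. (In case (a), put $\nu'=\max(\nu,1)$. Use the class $w^{e-1}$ if $\nu'=e-1$, and the multiples of $w^{\nu'}$ in $[1,w^{e-2}]$ otherwise.) So the density is at least $W^{-30}$. The number $s$ of primes involved satisfies $4^{s+1}\leq4^{\#\PP+2}W^{10}\leq W^{11}$. By Lemma \ref{kron}, for a Haar random $\xi$, the probability that no $b_\eta\leq W^{42}$ is suitable is at most $1/W$.

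We impose one more condition on $\xi$. For a main $a$ and numbers $\epsilon_\eta\in\{0,\pm1\}$, define $\gamma\in\Z_{(p)}/\Z$ by
$$(N/p)\,\gamma=\den(a)\sum_{\eta\text{ short}}\epsilon_\eta\bar y_\eta.$$
We ask that for all these $\gamma$:
\begin{equation}\label{sep}
\gamma=0\quad\text{or}\quad\|\xi^{-1}\gamma\|>1/W.
\end{equation}
If $\gamma$ has denominator $D>1$, then $\xi^{-1}\gamma$ is uniform among the classes with that denominator. So (\ref{sep}) fails for this $\gamma$ with probability at most $2D/(W\phi(D))\leq2(m+1)/W$. Since $m+2m(m+1)3^m<W$, some $\xi$ meets all the requirements. We fix it, together with the short $b_\eta$.

A \emph{short vertex} is a vertex involving only short directions. Each short shift is at most $dW^{46}$, so the short vertices lie in $[0,L/2)$.

\medskip\noindent{\sl Step 3: the short vertices modulo $\ell\in\PP$.}
We represent the classes of the $y_\ell$ in $\Q_\ell/\ell\Z_\ell=\Z[1/\ell]/\ell\Z$ by non-negative numbers.

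If $\ell>Y$, the representatives are at most $\ell/Y$, so their sum is at most $\ell/(8m^2)$. Therefore:

\smallskip\noindent(A) {\sl For $\ell\in\PP$ with $\ell>Y$, the short vertices in a given coset of $\Z_\ell$ occupy at most $\ell/(4m^2)$ classes modulo $\ell\Z_\ell$.}\smallskip

If $\ell\leq Y$, the representative is $0$ unless $\ell$ is the witness and was chosen by rule (iii). In that case it is $\ell^{e-k}$, where $e\leq1$ and $k=v_\ell(\den(a))$. It is at most $1/(2m)$ when $\ell^k\geq2mY$.

Consider all the directions under rule (iii) with $w^k<2mY$. They satisfy $\den(a)\leq(16m^4)^{\#\PP}$. Hence $a<1$, and the height $h$ of $a$ satisfies $h^{2\sqrt m}\leq Z$. By Lemma \ref{rank}, they are distinct positive powers of a single $g\in\mathcal A_N$ with $g<1$. We have $g\neq1/2$, because $g^m\equiv\pm1$ and $N>2^m+1$. So the largest prime power $\ell_0^{k_0}$ in $\den(g)$ is at least $3$. All these directions have witness $\ell_0$, and their representatives are $\ell_0^{e-nk_0}$ for distinct $n\geq1$. At most one of these equals $1$. Its direction, if it exists, is called \emph{exceptional}, and then $v_{\ell_0}(d)=1$. The other representatives have sum at most $1/2$ (if $e=1$, then $\ell_0\geq3$ because $\chi$ is primitive).

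So, for each $\ell\leq Y$, the non-exceptional representatives have sum less than $1$. Therefore:

\smallskip\noindent(B) {\sl For $\ell\in\PP$ with $\ell\leq Y$, two short vertices congruent modulo $\Z_\ell$ are congruent modulo $\ell\Z_\ell$. For $\ell=\ell_0$, we assume here that neither involves the exceptional direction.}\smallskip

For the exceptional direction, the image of $y$ in $\Q/d\Z$ has component $1$ at $\ell_0$ and $0$ elsewhere. Indeed every other prime $\ell$ dividing its denominator lies in $\PP_0$, so $y_\ell\in\ell\Z_\ell\subset d\Z_\ell$.

\medskip\noindent{\sl Step 4: many good points.}
Extend $\chi$ by zero to $\Q/d\Z$. In the group algebra of $\Q/d\Z$, put
$$Q=\prod_{\eta\text{ short}}(1-x^{s_\eta}),\qquad R=Q*\chi.$$
Call $t\in\Q$ \emph{good at $\ell$} if $v_\ell(t-v)\leq0$ for every short vertex $v$. For $\ell\mid d$, this depends only on $t$ modulo $d$. We claim:

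\smallskip\noindent(C) {\sl At least $\phi(d)/(2\cdot8^mZ)$ classes $t\in\Q/d\Z$ satisfy $R(t)\neq0$ and are good at every $\ell\in\PP$ dividing $d$.}\smallskip

Multiplication by $\xi$ preserves valuations and multiplies $\chi$ by a non-zero constant. So, in proving (C), we may replace each $s_\eta$ by $\xi s_\eta$. Let $\ell_1<\dots<\ell_n$ be the elements of $\PP_1$. For $0\leq i\leq n$, let $G_i$ be the sum of the components of $\Q/d\Z$ away from $\ell_1,\dots,\ell_i$. Let $d_i$ and $\chi^{(i)}$ be the corresponding parts of $d$ and $\chi$. Let $Q_i$ be the product of the factors of $Q$ whose witness is not among $\ell_1,\dots,\ell_i$. By rule (i), $Q_i$ is supported on $G_i$. Let $M_i$ be the number of points in the support of $Q_i*\chi^{(i)}$ which are good at every $\ell\in\PP$ dividing $d_i$. We must estimate $M_0$.

We first show that $M_n\geq\phi(d_n)/(2\cdot4^m)$. Let $Q'$ be $Q_n$ without the exceptional factor. Its shifts are non-zero, and with $\Z/d_n\Z$ they generate a finite cyclic group of order prime to $p$. Evaluating at a faithful character of this group gives $Q'*\chi^{(n)}\neq0$. By Proposition \ref{unc}, some coset of $\Z/d_n\Z$ contains at least $\phi(d_n)/4^m$ points $t$ of its support. For each such $t$ and each $\ell\in\PP$ dividing $d_n$, the difference $t-v$ is a unit at $\ell$ for some vertex $v$ of $Q'$. By (B), $t$ is good at $\ell$, except perhaps when $\ell=\ell_0$ and the exceptional direction exists.

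If it exists, (B) shows that on our coset $Q'*\chi^{(n)}=\chi_{\ell_0}(u)R'$. Here $u\in\F_{\ell_0}$ is a translate of the coordinate at $\ell_0$, and $R'$ depends on the other coordinates only. Then
$$Q_n*\chi^{(n)}=(\chi_{\ell_0}(u)-\chi_{\ell_0}(u-1))R',$$
and the points with $u\neq0,1$ are good at $\ell_0$. For these $u$, the quotient $u/(u-1)$ runs over $\F_{\ell_0}^*\setminus\{1\}$. So the first factor is non-zero for at least $(\ell_0-1)/2$ of them. This proves the bound for $M_n$.

Next let $\ell=\ell_i$ and $e=v_\ell(d)$, and let $m_i$ be the number of directions with witness $\ell$. By (a) and (b), the components at $\ell$ of their shifts are equal to $\ell^{e-1}$ or lie in $[1,\ell^{e-2}]$. As $m_i<m<\ell$, no non-empty sum of these components vanishes modulo $\ell^e$, and the sums take at most $m$ values in each class modulo $\ell^{e-1}$. Let $t'\in G_i$ be counted by $M_i$. Then
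$$(Q_{i-1}*\chi^{(i-1)})(\cdot,t')=V*\chi_\ell,$$
where $V$ is supported on these sums and $V(0)=(Q_i*\chi^{(i)})(t')\neq0$. The function $V$ is not invariant under translation by $\ell^{e-1}$, so $V*\chi_\ell\neq0$. By Lemmas \ref{reduce} and \ref{local}, at least $(\ell-1)/m^2$ classes modulo $\ell$ contain $\ell^{e-1}2^{-m_i}$ or more points of the support of $V*\chi_\ell$. By (A), at least $(\ell-1)/(2m^2)$ of these classes are good at $\ell$. Hence
$$M_{i-1}\geq M_i\,\phi(\ell^e)/(2m^2\,2^{m_i}).$$
Since $\sum m_i\leq m$ and $(2m^2)^n\leq Z$, claim (C) follows.

The support of $R$ lies in the cosets $v+\Z$, with $v$ a short vertex. So one coset $v_0+\Z$ contains at least $\phi(d)/W$ of the classes in (C). Each class has $W^{47}/2$ representatives in $[L/2,L)$. We sieve them by the primes $\ell\in\PP$ not dividing $d$. By (B), each such $\ell\leq Y$ excludes at most one class modulo $\ell$. The product of these primes is at most $Z$, so we keep an arithmetic progression of length at least $W^{46}$, whose difference is $d$ times this product. By (A), and since $\ell\leq W^8$, each such $\ell>Y$ removes a proportion at most $1/(2m^2)$ of the progression. Therefore:

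\smallskip\noindent(D) {\sl At least $\phi(d)W^{45}/2$ numbers $t\in(v_0+\Z)\cap[L/2,L)$ satisfy $R(t)\neq0$ and are good at every $\ell\in\PP$.}\smallskip

\noindent These numbers are distinct modulo $N$.

\medskip\noindent{\sl Step 5: the generic shifts.}
We choose them one after another, with $b_\eta\leq W$. For every main $a$, and every vertex $v$ formed from the shifts already chosen, we require that
\begin{equation}\label{gen}
\den(a)(s_\eta+v-v_0)\notin[-2W^4L,2W^4L]\cap\Z\pmod N.
\end{equation}
A pair $(a,v)$ excludes at most one value of $b_\eta$, since the difference of two excluded values would contradict the genericity of $\eta$. There are at most $m2^m<W$ pairs, so the choice is possible.

\medskip\noindent{\sl Step 6: conclusion.}
Let $t$ be as in (D). We compute the coefficient of $x^t$ in the sum of the main terms of (\ref{id}). Suppose that
$$t\equiv v+ua\pmod N,$$
with $a$ main, $v$ a vertex, $u\in\Z$ and $0\leq ua\leq2L$. Then $\den(a)(v-v_0)$ is congruent to the integer $\den(a)(t-v_0-ua)$, of absolute value at most $2W^4L$. If $v$ involved a generic direction, the last one chosen would violate (\ref{gen}).

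So $v\equiv v'+jN/p$. Here $j<p$ is the number of twisted directions in $v$, and $v'\in\Q$ is the sum of their $r_\eta$ and of the other shifts in $v$. The rational number
$$z=\frac pN\,\den(a)(v'+ua-t)$$
lies in $\Z_{(p)}$ and satisfies $|z|\leq dW^{57}/N\leq1/W$. Only the short shifts and $v_0$ contribute to the class of $(N/p)z$ modulo $\Z$. So the class of $z$ is one of the $\xi^{-1}\gamma$ of (\ref{sep}), and $z=0$. It follows that $j=0$ and that $t=v+ua$ in $\Q$.

As $t<L$, the vertex $v$ is short. As $t$ is good at every prime of $\PP$, (\ref{P}) forces $a=1$. Conversely $0<t-v<L=db_1$ for every short vertex $v$. The coefficient is therefore $c_1R(t)\neq0$.

By (D), the sum of the main terms has at least $\phi(d)W^{45}/2$ non-zero coefficients. Every other direction has $b_\eta\leq2W^{43}$. So the other terms of (\ref{id}), the right side included, have at most
$$m2^m(2W^{43}\phi(d)+1)\leq\phi(d)W^{44}$$
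monomials. This is a contradiction. $\diamondsuit$

\section{Application to Iwasawa $\lambda$-invariants}

We return to the character $\theta$. Write $\theta=\chi\omega^{\delta+1}$, where $\omega$ is the Teichm\"uller character and $\chi$ is now a $p$-adic Dirichlet character of conductor $d$. Let $O$ be the ring of integers of $\Q_p(\chi)$ and $\pi$ a uniformizer. If the order of $\chi$ is prime to $p$, its reduction $\overline\chi$ is primitive modulo $d$.

\begin{lem}\label{link}
Suppose that the order of $\chi$ is prime to $p$ and that $\lambda(\theta)\geq N/p$. Then $\overline\chi$ has a relation of level $N$.
\end{lem}
\pf Define $F_\chi$ in characteristic zero by the formula of Section 1, and put
$$E(x)=\frac1{p-1}\sum_{\eta\in\mu_{p-1}}\eta^{-\delta}F_\chi(x^\eta)=\frac1m\sum_{\eta\in\Sigma}\eta^{-\delta}F_\chi(x^\eta).$$
For $d=1$, our $F_\chi$ differs from that of \cite{ANG} by $1/2$. This does not change $E$, because $\delta$ is then odd. We use three facts from \cite{ANG}, in which $\Gamma_\delta$ is the Leopoldt transform and $U$ is the operator restricting measures to $\Z_p^*$:

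\noindent - $E\in O[[T]]$ and $UE=E(x)-\chi(p)E(x^p)$ (Lemma 4.1);

\noindent - $\Gamma_\delta E=f(x^{-1}-1,\theta)$ (Lemma 4.4);

\noindent - $\Gamma_\delta E\in(\pi,T^{N/p})$ if and only if $UE\in(\pi,T^N)$ (Proposition 3.1).

\noindent They give $\overline E(x)-\overline\chi(p)\overline E(x^p)\in T^N\F[[T]]$. In characteristic $p$, replacing $x$ by $x^p$ replaces $T$ by $T^p$. So the first non-constant term of $\overline E$ survives in this difference. Hence $\overline E$ is constant modulo $T^N$. $\diamondsuit$

\begin{thm}\label{main}
Let $\theta\neq1$ be an even Dirichlet character of conductor $d$ or $pd$, with $p\nmid d$.

\noindent 1) If $d=1$, then $\lambda(\theta)<5^p$.

\noindent 2) For every $d$, $\lambda(\theta)<C^pd$, where $C$ is an absolute, effectively computable constant.
\end{thm}
\pf 1) Here $m\geq2$ and $2\leq\phi(p-1)\leq m$. For $m\leq625$, the bound (\ref{JL}) is at most $m^{m/2}\leq25^m$. For $m>625$, let $N$ be the least power of $p$ with $N\geq2\cdot25^m$. Proposition \ref{one} and Lemma \ref{link} give
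$$\lambda(\theta)<N/p<2\cdot25^m<5^p.$$

2) If the order of $\chi$ is prime to $p$, Theorem \ref{level} gives in the same way $\lambda(\theta)<dW^{60}$.

In general, write $\theta=\theta_0\theta_1$, where $\theta_0$ has order prime to $p$ and $\theta_1$ has $p$-power order. A prime $\ell\neq p$ at which $\theta_1$ is ramified divides $d$ and satisfies $\ell\equiv1\pmod p$. Sinnott's analytic form of Kida's formula (\cite{SI2}) reads
\begin{equation}\label{kida}
\lambda(\theta)=\lambda(\theta_0)+\sum_\ell p^{v_p(\ell-1)-1}.
\end{equation}
The sum is over those of these primes for which $\theta_0(\ell)=1$, and $\lambda(1)=-1$ by convention. (The two $p$-adic $L$-functions become congruent once the Euler factors at the primes dividing $d$ are removed, and the sum is the contribution of these factors.) The sum is at most $\sum_{\ell\mid d}\ell\leq d$. Therefore
$$\lambda(\theta)<(W^{60}+1)\,d,$$
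and $W$ is an explicit function of $p$ with $\log W=O(p)$. $\diamondsuit$

\medskip
For a number field $K$, let $\lambda_p(K)$ be the Iwasawa $\lambda$-invariant of its cyclotomic $\Z_p$-extension.

\begin{cor}\label{fields}
We have $\lambda_p(\Q(\zeta_p))<p\,5^p$. If $K$ is an abelian field and $d$ is the prime-to-$p$ part of its conductor, then
$$\lambda_p(K)<p\,C^p\,d\,\phi(d).$$
\end{cor}
\pf The proof of \cite{ANG}, Corollary 4.6, shows that $\lambda_p(K)\leq2\sum\lambda(\theta)$, the sum being over the even $\theta\neq1$ of conductor dividing $pd$. There are fewer than $p\,\phi(d)/2$ of them, and Theorem \ref{main} applies to each. $\diamondsuit$

\medskip
The exponent of $d$ in Theorem \ref{main} is probably optimal. If $\theta$ has order $p$ and prime conductor $d\equiv1\pmod{p^n}$, then (\ref{kida}) gives $\lambda(\theta)\geq p^{n-1}-1$, and the least such prime is conjectured to be $p^{n+o(n)}$. We leave open whether $C^p$ can be replaced by a polynomial in $p$.

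\end{document}
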